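\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath,enumitem}

\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\RT}{\mathrm{RT}^2_2}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\SETR}{\mathrm{SETR}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\sTI}{\mathrm{TI}^{\star}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{frontmatter}
\title{Dilators below Arithmetical Comprehension}
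\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Uftring's equivalence between effective transfinite recursion, $\Pi^0_2$-induction and ordinal exponentiation from powers $\alpha^X$ to all dilators, over $\RCA$. We show that Freund's slow transfinite induction is itself given by a dilator, lies strictly between $\RCA$ and $\ACA$, and does not follow from Weak K\H{o}nig's Lemma together with Ramsey's Theorem for pairs. On a cone of $\omega$-models, a dilator implies $\ACA$ precisely if it fails to preserve scattered orders.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{well-ordering principle} asserts that a transformation $\alpha\mapsto D(\alpha)$ of linear orders sends well-orders to well-orders. Girard's \emph{predilators} \cite{Girard} form a class of particularly uniform transformations, and a predilator that satisfies its well-ordering principle is a \emph{dilator}. For example, the principle for $\alpha\mapsto2^\alpha$ is equivalent to $\ACA$ over $\RCA$ (cf.~\cite{Hirst94}). Background on these systems can be found in \cite{Simpson}.

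This paper determines what such principles say in the absence of $\ACA$. In \cite[Theorem~5]{Uftring}, Uftring proved over $\RCA$ that three statements about a well-order $X$ are equivalent: Strong Effective Transfinite Recursion along $X$, $\Pi^0_2$-induction along $X$, and the well-ordering principle for $\alpha\mapsto\alpha^X$. He also asked whether there are non-trivial dilators between $\RCA$ and $\ACA$ (cf.~the acknowledgements of \cite{Zoo}).

In \cite[Theorem~1.5]{Zoo}, Freund showed that, on a cone of $\omega$-models, the principle of any dilator either holds outright or implies \emph{slow transfinite induction}, i.e., $\Pi^0_2$-induction along all $\alpha$ for which $2^\alpha$ is well-founded. Using ideas of Pakhomov and Aguilera, he showed that $\WKL$ does not imply slow transfinite induction. He left open whether this remains true when Ramsey's Theorem for pairs ($\RT$) is added. Later, Freund and Uftring \cite{FU} proved that $\WKL$ is conservative over $\RCA$ for well-ordering principles. They noted that $\Pi^0_2$-induction seemed to be the only statement below $\ACA$ with a known characterization by such a principle. Recently, Buriola, Cozzi, Dammrau, and Freund \cite{BCDF} gave an ordinal analysis of well-ordering principles over $\RCA$.

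In Section~\ref{sec:main}, we extend Uftring's theorem to every predilator, still over $\RCA$. The well-order $X$ is replaced by trees that are computed from the predilator.

In Section~\ref{sec:slow}, we show that slow transfinite induction is equivalent to the principle of a single computable dilator, so that Freund's dichotomy is optimal. It is also equivalent to $\Sigma^0_2$-induction together with the fact that Cauchy sequences have subsequences of finite length. Moreover, we obtain a version of the dichotomy that is provable in $\RCA$.

In Section~\ref{sec:scattered}, we identify the dilators that imply $\ACA$ on a cone: they are those that do not preserve scattered orders. The others do not even imply the existence of diagonally non-recursive functions. This answers Uftring's question positively. In Section~\ref{sec:ramsey}, we settle the case left open by Freund: $\WKL+\RT$ does not imply slow transfinite induction on any cone.

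\section{Dilators and Transfinite Induction}\label{sec:main}

Formulas may contain set parameters. Products of orders are lexicographic, with priority on the first coordinate. Recall from $\RCA$ that sums and products of two well-orders are well-orders, and that weakly descending sequences in well-orders are eventually constant. We write $*$ for concatenation and $\sqsubseteq$ for the initial segment relation.

We need the principles of \cite{Freund20,Uftring} for partial orders, which we do not assume to be well-founded.

\begin{definition}
Let $R$ be a strict partial order. A \emph{bottomless class} in $R$ is a non-empty $\Sigma^0_2$-definable collection of elements of $R$ without a minimal member. The principle $\TI(R)$ of \emph{$\Pi^0_2$-induction along $R$} says that there is no such class.

Let $H_\varphi(R,Y)$ express $Y=\{(x,n)\mid x\in R\land\varphi(n,x,Y^x)\}$, where $Y^x=\{(y,m)\in Y\mid y<_Rx\}$. Write $R\res x$ for the suborder below $x$. The principle $\SETR_R$ of \emph{Strong Effective Transfinite Recursion} says the following for all $\Sigma^0_1$-formulas $\varphi,\psi$: if
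\begin{equation}\label{eq:premise}
\forall n\ \forall x\in R\ \forall Z\ \big(H_\varphi(R\res x,Z)\to(\varphi(n,x,Z)\leftrightarrow\lnot\psi(n,x,Z))\big),
\end{equation}
then there is a set $Y$ with $H_\varphi(R,Y)$.
\end{definition}

Three observations will be used repeatedly.
\begin{itemize}
\item If there is a strictly increasing map $R\to R'$, then $\TI(R')$ implies $\TI(R)$, since the image of a bottomless class is bottomless.
\item A \emph{forest} is a set of non-empty finite sequences that is closed under non-empty initial segments, where proper extensions count as smaller. A bottomless class in a forest can be closed under non-empty initial segments. Afterwards, it has a member of length one, and each member has a one-step extension in the class.
\item Let $S=\{x\mid\exists u\forall v\,\theta(x,u,v)\}$ with bounded $\theta$. A finite sequence or set lies \emph{uniformly} in $S$ if there is a coded sequence of witnesses $u$ for its elements. This property is $\Sigma^0_2$ and survives the addition of one element of $S$. No collection principle is needed for this.
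\end{itemize}

Predilators are coded as in \cite[Definitions~2.1 and~2.2]{Zoo}, i.e., as monotone functors with finite supports. We work with their presentation by trees. It goes back to Girard's dendroids \cite{Girard}, and we borrow the name from Jeon \cite{Jeon}.

\begin{definition}
A \emph{dendrogram} consists of the following data, each family being coded by a single set:
\begin{itemize}
\item A tree of finite sequences, called \emph{inner nodes}, that contains $\langle\rangle$.
\item For each inner node $t$, a linear order $K_t$ that contains all $c$ for which $t*\langle c\rangle$ is an inner node. For the other $c\in K_t$, we call $t*\langle c\rangle$ a \emph{leaf}.
\item For each inner node $t$, a linear order $L_t$ on $\{0,\dots,|t|-1\}$, such that $L_t$ extends $L_s$ for $s\sqsubseteq t$.
\end{itemize}
Every non-empty inner node must be extended by a leaf. The associated predilator $D$ maps $\alpha$ to the lexicographic order on all sequences
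\[
\langle t_0,a_0,\dots,t_{n-1},a_{n-1},c\rangle
\]
such that $t=\langle t_0,\dots,t_{n-1}\rangle$ is an inner node, $t*\langle c\rangle$ is a leaf, and $a\colon L_t\to\alpha$ is an embedding. It is \emph{locally well-ordered} if each $K_t$ is a well-order.

Let $T_D$ be the forest of non-empty inner nodes. Let $T_D[\alpha]$ be the forest of pairs $(t,a)$ with $t\in T_D$ and an embedding $a\colon L_t\to\alpha$, where $(t,a)$ is read as the sequence of pairs $(t_i,a_i)$.
\end{definition}

\begin{lemma}[$\RCA$]\label{lem:normal}
Every predilator $D$ is naturally isomorphic to the predilator of a dendrogram that is computable from $D$.
\end{lemma}

\begin{proof}
We use the following results of Girard, which are proved over $\RCA$ in \cite[Proposition~2.7, Theorem~2.11, Lemma~2.12]{Zoo}. The elements of $D(\alpha)$ can be written uniquely as $(\sigma;a)$. Here $\sigma$ belongs to the trace of $D$ and determines a linear order $L_\sigma$ on some $\{0,\dots,n_\sigma-1\}$, while $a\colon L_\sigma\to\alpha$ is any embedding. Elements with the same $\sigma$ are compared lexicographically. For $\sigma\neq\tau$, one can compute $p=p(\sigma,\tau)=p(\tau,\sigma)\leq\min(n_\sigma,n_\tau)$ and a sign $\varepsilon(\sigma,\tau)=-\varepsilon(\tau,\sigma)$ such that $L_\sigma$ and $L_\tau$ agree below $p$ and
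\[
(\sigma;a)<(\tau;b)\iff a\res p<_{\mathrm{lex}}b\res p\ \text{ or }\ \big(a\res p=b\res p\text{ and }\varepsilon(\sigma,\tau)=+1\big).
\]
With $p(\sigma,\sigma):=n_\sigma$, we always have $p(\rho,\tau)\geq\min(p(\rho,\sigma),p(\sigma,\tau))$.

For $i<n_\sigma$, let $c_i(\sigma)=(0,\tau)$, where $\tau$ has the least code with $p(\sigma,\tau)>i$. Put $c_{n_\sigma}(\sigma)=(1,\sigma)$. The leaves are the sequences $\langle c_0(\sigma),\dots,c_{n_\sigma}(\sigma)\rangle$, and the inner nodes are $\langle\rangle$ and their proper initial segments. Both notions are decidable, as the last entry of a node names a trace element whose leaf extends that node. The leaves of $\sigma\neq\tau$ first differ at index $p(\sigma,\tau)$. Hence we can define $L_t$ by restricting $L_\sigma$, for any $\sigma$ whose leaf extends $t$.

For distinct children $t*\langle c\rangle$ and $t*\langle c'\rangle$ that are extended by the leaves of $\sigma$ and $\tau$, put $c<c'$ if $\varepsilon(\sigma,\tau)=+1$. This does not depend on $\sigma$, nor, by symmetry, on $\tau$. Otherwise, there are two choices $\sigma,\sigma'$ with $\varepsilon(\sigma,\tau)=+1=\varepsilon(\tau,\sigma')$. Take rational arguments $a,a',b$ that agree below $|t|$ and satisfy $a'_{|t|}<a_{|t|}$. We get the cycle $(\sigma;a)<(\tau;b)<(\sigma';a')<(\sigma;a)$. Transitivity of $K_t$ follows by evaluating three trace elements at rational arguments that agree below $|t|$. Interleaving the leaf of $\sigma$ with $a$ now gives the isomorphism.
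\end{proof}

From now on, each predilator comes with a fixed dendrogram. Our main theorem reads as follows.

\begin{theorem}[$\RCA$]\label{thm:main}
For any predilator $D$, the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $D$ is locally well-ordered, and $\SETR_{T_D[\alpha]}$ holds for all well-orders $\alpha$,
\item $D$ is locally well-ordered, and $\TI(T_D[\alpha])$ holds for all well-orders $\alpha$,
\item $D$ is a dilator.
\end{enumerate}
\end{theorem}

The proof consists of three propositions. The first yields the equivalence of a) and b). Its forward direction is a form of Yablo's paradox, and its backward direction is the argument of \cite[Theorem~5]{Freund20}.

\begin{proposition}[$\RCA$]
For any strict partial order $R$, the principles $\SETR_R$ and $\TI(R)$ are equivalent.
\end{proposition}

\begin{proof}
Let $S=\{x\mid\exists n\forall v\,\theta(x,n,v)\}$ be bottomless in $R$. Call $(x,n)$ a \emph{witness} if $\forall v\,\theta(x,n,v)$ holds. Let $\psi$ be false and put
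\[
\varphi(n,x,Z):=\exists v\,\lnot\theta(x,n,v)\ \lor\ \exists y<_Rx\ \exists m\ (y,m)\notin Z.
\]
We claim that $H_\varphi(R',Y)$ is impossible if $R'\subseteq R$ is downward closed and meets $S$. Indeed, it says that a pair $(x,n)\in R'\times\N$ is missing from $Y$ precisely if it is a witness and no $(y,m)$ with $y<_Rx$ is missing. If $(x,n)$ is missing, take a witness $(y,m)$ with $y<_Rx$. By transitivity, nothing below $y$ is missing. So $(y,m)$ is missing, a contradiction. Thus no pair is missing. But then every witness in $R'\times\N$ is missing, which proves the claim.

Consequently, $H_\varphi(R\res x,Z)$ implies that $R\res x$ avoids $S$. This gives $x\notin S$ and hence $\varphi(n,x,Z)$ for all $n$. So (\ref{eq:premise}) holds, while the claim for $R'=R$ refutes the conclusion of $\SETR_R$.

Conversely, assume $\TI(R)$ and (\ref{eq:premise}). By Kleene's normal form, $\varphi(n,x,Z)$ holds precisely if some initial segment $w$ of $Z$ satisfies a bounded formula $\varphi_0(n,x,w)$, and likewise for $\psi$. The recursion theorem gives a program $p$ that acts as follows on input $(x,n)$. By calling itself, it computes longer and longer initial segments $w$ of
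\[
Y^x:=\{(y,m)\mid y<_Rx\text{ and }p(y,m)=1\}.
\]
It stops at the first $w$ with $\varphi_0(n,x,w)$ or $\psi_0(n,x,w)$, and returns $1$ if $\varphi_0(n,x,w)$ holds and $0$ otherwise. Consider the following $\Pi^0_2$-property of $x$: for all $n$, the computation $p(x,n)$ halts, and if it returns $0$, then no computed initial segment $w$ of $Y^x$ satisfies $\varphi_0(n,x,w)$.

If this holds below $x$, then $Y^x$ exists as a set and satisfies $H_\varphi(R\res x,Y^x)$. By (\ref{eq:premise}), exactly one of $\varphi(n,x,Y^x)$ and $\psi(n,x,Y^x)$ holds, which gives the property at $x$. By $\TI(R)$, it holds everywhere. So $Y=\{(x,n)\mid x\in R\land p(x,n)=1\}$ exists and satisfies $H_\varphi(R,Y)$.
\end{proof}

\begin{proposition}[$\RCA$]
In Theorem~\ref{thm:main}, b) implies c).
\end{proposition}

\begin{proof}
Suppose that $(y^s)$ descends in $D(\alpha)$ for a well-order $\alpha$. Let $S$ be the $\Sigma^0_2$-class of all $(t,a)$ such that almost all $y^s$ begin with $t_0,a_0,\dots,t_{|t|-1},a_{|t|-1}$. It contains the empty pair. For $(t,a)\in S$, the next entries of the $y^s$ eventually descend weakly in $K_t$, so they stabilize at some $c$. The node $t*\langle c\rangle$ is not a leaf, since $(y^s)$ is not eventually constant. Hence the entries after $c$ eventually descend weakly in $\alpha$ and stabilize as well. So $(t,a)$ has a proper extension in $S$, and the non-empty members of $S$ refute $\TI(T_D[\alpha])$.
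\end{proof}

For the remaining direction, we approximate a bottomless class by a sequence.

\begin{lemma}[$\RCA$]\label{lem:walk}
Suppose that $\TI(R)$ fails for a forest $R$. Then there are finite sequences $\rho^s$ of pairs, for $s\in\N$, with these properties:
\begin{enumerate}[label=\roman*)]
\item The first components of the entries of $\rho^s$ form an element of $R$.
\item The longest common initial segment $\mu^s$ of $\rho^s$ and $\rho^{s+1}$ is non-empty.
\item No sequence is equal to $\mu^s$ for infinitely many $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{x\mid\exists u\forall v\,\theta(x,u,v)\}$ be bottomless and closed under non-empty initial segments. A sequence $\langle(x_i,u_i)\rangle_{i<k}$ with $x=\langle x_i\rangle_{i<k}\in R$ is \emph{$r$-correct} if $\theta(x\res(i+1),u_i,v)$ holds for all $i<k$ and $v<r$. It is \emph{correct} if it is $r$-correct for all $r$. Every correct sequence has a correct one-step extension.

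Let $\rho^0$ be correct and of length one. Given $\rho^s\sqsupseteq\rho^0$, search for the least $r\geq s$ such that the longest $r$-correct initial segment $\nu$ of $\rho^s$ has an $r$-correct extension $\nu*\langle p\rangle$ with $p\leq r$. Put $\rho^{s+1}=\nu*\langle p\rangle$ for the least such $p$. The search succeeds because, by $\Sigma^0_1$-induction, $\nu$ is the longest correct initial segment of $\rho^s$ once $r$ is large. By maximality of $\nu$, we have $\mu^s=\nu$. Thus $\mu^s$ is $s$-correct and extends every correct initial segment of $\rho^s$. This gives i) and ii).

Suppose that $\nu=\mu^s$ for infinitely many $s$. Then $\nu$ is correct. Let $p$ be least such that $\nu*\langle p\rangle$ is correct. For large $s$, no $\nu*\langle p'\rangle$ with $p'<p$ is $s$-correct. At a large $s$ with $\mu^s=\nu$, we therefore get $\rho^{s+1}=\nu*\langle p\rangle$. All later $\mu^{s'}$ extend this correct sequence, a contradiction.
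\end{proof}

We also need to complete partial terms. For a linear order $\beta$, put $\beta^+=(\beta+1)\times(\omega+1)$ and identify $x\in\beta$ with $(x,\omega)$. Consider an inner node $t$, an embedding $b\colon L_t\to\beta$, and a leaf $u*\langle c\rangle$ with $u\sqsupseteq t$. We extend $b$ to an embedding $L_u\to\beta^+$ by sending each new index $j$ to $(x,r)$. Here $r$ is the number of $L_u$-predecessors of $j$, and $x$ is the least value $b_i$ with $j<_{L_u}i$, or the top of $\beta+1$ if there is none. The resulting element of $D(\beta^+)$ is called a \emph{completion} of $(t,b)$. If no leaf is specified, we use the one with least code.

\begin{proposition}[$\RCA$]
In Theorem~\ref{thm:main}, c) implies b).
\end{proposition}

\begin{proof}
Suppose that $(c^s)$ descends in $K_t$. Let $b$ be the identity on $\beta=L_t$, and complete $(t,b)$ along a leaf that extends or equals $t*\langle c^s\rangle$. These completions descend in $D(\beta^+)$, although $\beta^+$ is a well-order. So $D$ is locally well-ordered.

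Now suppose that $\TI(T_D[\alpha])$ fails for a well-order $\alpha$. Take $\rho^s$ and $\mu^s$ from Lemma~\ref{lem:walk}, and let $(t^s,a^s)\in T_D[\alpha]$ be given by $\rho^s$. Order
\[
\gamma:=\{(\nu,r)\mid r=0\text{ or }\mu^{r-1}=\nu\}
\]
by putting $(\nu,r)<(\nu',r')$ if $\nu$ has a smaller code than $\nu'$, or if $\nu=\nu'$ and $r>r'$. In a descending sequence, $\nu$ would stabilize and $r$ would then grow forever. By iii), $\gamma$ is thus a well-order.

Let $c(\nu,s)$ be the element $(\nu,r)\in\gamma$ with the largest $r\leq s$. We have
\[
c(\mu^s,s+1)<c(\mu^s,s)\qquad\text{and}\qquad c(\nu,s+1)=c(\nu,s)\ \text{ for }\nu\neq\mu^s.
\]
Put $\beta=\alpha\times\gamma$ and
\[
b^s_i:=\big(a^s_i,\ c(\rho^s\res(i+1),s)\big)\quad\text{for }i<|t^s|.
\]
Since $a^s$ is an embedding, so is $b^s\colon L_{t^s}\to\beta$. Let $y^s$ be the completion of $(t^s,b^s)$, and let $j=|\mu^s|\geq1$. The nodes $t^s$ and $t^{s+1}$ agree below $j$. Moreover, $b^{s+1}_i=b^s_i$ holds for $i<j-1$, while $b^{s+1}_{j-1}<b^s_{j-1}$. Hence $y^{s+1}<y^s$ in $D(\beta^+)$. As $\beta^+$ is a well-order, $D$ is not a dilator.
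\end{proof}

\begin{example}\label{ex:power}
We recover \cite[Theorem~5]{Uftring}. For a well-order $X$, recall that $(1+\alpha)^X$ consists of the sequences $\langle(x_i,a_i)\rangle_{i<n}$ with $x_0>\dots>x_{n-1}$ in $X$ and $a_i\in\alpha$. They are ordered lexicographically, proper initial segments being smaller.

Take the descending sequences in $X$ as inner nodes. Let $K_t$ consist of a least label, which gives a leaf, followed by the elements of $X$ below all entries of $t$. Let $L_t$ be the usual order. Then $D(\alpha)$ is the suborder of $(1+\alpha)^X$ with increasing coefficients. Conversely, $(1+\alpha)^X$ embeds into $D(\omega\times\alpha)$ if we replace $a_i$ by $(i,a_i)$. So $D$ is a dilator precisely if exponentiation to the power $X$ preserves well-orders.

The last entry of $t$ defines a strictly increasing map $T_D[\alpha]\to X$, so $\TI(X)$ implies b). If $S$ is bottomless in $X$, then the pairs $(t,\langle0,\dots,|t|-1\rangle)$ such that $t$ ends in $S$ are bottomless in $T_D[\omega]$. So b) implies $\TI(X)$.
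\end{example}

\section{Slow Transfinite Induction}\label{sec:slow}

Let $2^\alpha$ be the order on finite subsets of $\alpha$ in which $F<G$ holds if the greatest element of $F\triangle G$ lies in $G$. The following principle and the predilators $D_L$ are due to Freund \cite[Definitions~1.1 and~3.1]{Zoo}.

\begin{definition}
\emph{Slow transfinite induction} ($\sTI$) says that $\TI(\alpha)$ holds for every linear order $\alpha$ such that $2^\alpha$ is a well-order.

For a tree $U\subseteq\N^{<\N}$ and a linear order $L$ on $\N$, let $D_{U,L}$ have the members of $U$ as inner nodes. Let $K_t$ consist of a least label, which gives a leaf, followed by the numbers $c$ with $t*\langle c\rangle\in U$ in their usual order. Let $L_t$ be the restriction of $L$. If $U$ is a single infinite path, we write $D_L$.
\end{definition}

Thus $T_{D_L}[\alpha]$ consists of the embeddings into $\alpha$ of the restrictions of $L$ to $\{0,\dots,n\}$. We represent $\Q$ by the dyadic rationals in $(0,1)$, listed by increasing denominator.

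\begin{theorem}[$\RCA$]\label{thm:slow}
The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $D_\Q$ is a dilator.
\item No well-order has a non-empty $\Sigma^0_2$-definable suborder that is dense and without endpoints.
\item $\sTI$ holds.
\item $\Sigma^0_2$-induction holds, and for every $g\colon\N^2\to\N$ such that each $g(n,\cdot)$ is eventually constant, there are $s_0<s_1<\dots$ such that, for each $n$, fewer than $2^n$ indices $k$ satisfy $g(n,s_k)\neq g(n,s_{k+1})$.
\item $\Sigma^0_2$-induction holds, and every Cauchy sequence $(x_s)$ in a complete separable metric space has a subsequence for which the partial sums of $\sum_kd(x_{s_k},x_{s_{k+1}})$ are bounded.
\end{enumerate}
\end{theorem}

In e), no rate of convergence is assumed. We prove the implications in cyclic order.

\begin{proposition}[$\RCA$]
In Theorem~\ref{thm:slow}, a) implies b), and b) implies c).
\end{proposition}

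\begin{proof}
Let $C$ be a suborder of a well-order $\alpha$ that refutes b). The elements of $T_{D_\Q}[\alpha]$ whose values lie uniformly in $C$ form a bottomless class. By Theorem~\ref{thm:main}, a) fails.

Next, let $S$ be bottomless in a linear order $\alpha$. Consider the non-empty finite sets that lie uniformly in $S$. Given such sets $F\leq G$, take $z\in S$ below all elements of $F\cup G$. We have $\{z\}<F<F\cup\{z\}$, and $F<G$ implies $F\cup\{z\}<G$. So these sets form a dense suborder of $2^\alpha$ without endpoints. By b), $2^\alpha$ is not a well-order.
\end{proof}

The next proof uses a variant of the familiar true stage order of type $\omega+\omega^*$.

\begin{proposition}[$\RCA$]
In Theorem~\ref{thm:slow}, c) implies d).
\end{proposition}

\begin{proof}
For finite orders, $\sTI$ yields $\Pi^0_2$-induction along $\N$ and hence $\Sigma^0_2$-induction. Given $g$, let $m(i,s)$ be the least $r\leq s$ such that $g(i,\cdot)$ is constant on $[r,s]$. As a function of $s$, this is weakly increasing and eventually constant. Put
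\[
P_s:=\langle m(0,s),\dots,m(s-1,s)\rangle.
\]
Let $\alpha_s$ consist of the non-empty initial segments of $P_0,\dots,P_s$. The union $\alpha$ of these sets exists, since $\nu\in\alpha$ implies $\nu\sqsubseteq P_s$ for the maximum $s$ of $|\nu|$ and the entries of $\nu$. We give $\alpha$ the Kleene--Brouwer order: $\nu<\nu'$ holds if $\nu$ properly extends $\nu'$ or has the smaller entry at the first difference.

Call $\nu\in\alpha_s$ \emph{alive at $s$} if $\nu\sqsubseteq P_s$, and \emph{dead at $s$} otherwise. Monotonicity of $m$ gives:
\begin{itemize}
\item[$(*)$] An element that is dead at $s$ stays dead. It lies below every element that is alive at $s$ or later. In particular, its predecessors lie in $\alpha_s$.
\end{itemize}
Call $\nu$ \emph{true} if it is never dead. The true elements are the non-empty initial segments of $i\mapsto\lim_sm(i,s)$, and they form a bottomless class. By $\sTI$, there is a descending sequence $(F^l)$ in $2^\alpha$.

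Every tail of this sequence contains true elements of arbitrarily large length. Otherwise, only finitely many true elements occur in the tail, and by $(*)$ they lie above all its other elements. So the true parts of the $F^l$ descend weakly and stabilize. From then on, the remaining parts descend strictly. By $(*)$, they are all contained in a single $\alpha_s$, which is impossible.

We can therefore search for stages $s_0<s_1<\dots$ and a subsequence $G_0>G_1>\dots$ of $(F^l)$ such that $G_k\subseteq\alpha_{s_k}$ and such that $G_{k+1}$ contains an element of length greater than $s_k$ that is alive at $s_{k+1}$. For $i\geq1$, put $b_k(i)=1$ if $i\leq s_k$ and $P_{s_k}\res i\in G_k$, and $b_k(i)=0$ otherwise. Let $j_k$ be the length of the longest common initial segment of $P_{s_k}$ and $P_{s_{k+1}}$.

Let $\nu\in G_k$ be the greatest element of $G_k\triangle G_{k+1}$. The long element of $G_{k+1}$ is not in $G_k$, so it lies below $\nu$. By $(*)$, $\nu$ is alive at $s_{k+1}$ and hence at $s_k$. Thus $|\nu|\leq j_k$. The proper initial segments of $\nu$ lie above $\nu$, so $G_k$ and $G_{k+1}$ agree on them. It follows that $b_k$ and $b_{k+1}$ first differ at $|\nu|$, where $b_k$ is larger.

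For fixed $n$, the words $\langle b_k(1),\dots,b_k(n)\rangle$ thus descend weakly in the lexicographic order, and strictly whenever $j_k\leq n$. So fewer than $2^n$ indices satisfy $j_k\leq n$. For all other $k$, we have $m(n,s_{k+1})=m(n,s_k)\leq s_k$ and hence $g(n,s_k)=g(n,s_{k+1})$.
\end{proof}

\begin{proposition}[$\RCA$]
In Theorem~\ref{thm:slow}, d) implies e), and e) implies a).
\end{proposition}

\begin{proof}
Given a Cauchy sequence $(x_s)$, choose rationals $\delta(i,j)$ with
\[
d(x_i,x_j)-2^{-i}\leq\delta(i,j)\leq d(x_i,x_j).
\]
Let $g(n,s)$ be the least $r\leq s$ such that $\delta(i,j)\leq4^{-n}$ whenever $r\leq i<j\leq s$. This is weakly increasing and bounded in $s$, so d) applies. If $g(n,s_k)=g(n,s_{k+1})$, then $\delta(s_k,s_{k+1})\leq4^{-n}$. So fewer than $2^n$ of these terms exceed $4^{-n}$, and their partial sums are at most $\sum_n2^{n+1}4^{-n}=4$. The partial sums in e) are then at most $6$.

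Now assume e), and suppose that $\TI(T_{D_\Q}[\alpha])$ fails for a linear order $\alpha$. By Theorem~\ref{thm:main}, it suffices to find a descending sequence in $\alpha$. Take $\rho^s$ and $\mu^s$ from Lemma~\ref{lem:walk}. If $\nu\sqsubseteq\rho^s$ for almost all $s$, then almost all $\mu^s$ extend $\nu$ properly, so the next entry of $\rho^s$ stabilizes. By $\Sigma^0_2$-induction, there is such a $\nu$ of every length.

Let $Q_n$ consist of the multiples of $2^{-n}$ in $(0,1)$. By passing to a subsequence and restricting, we obtain embeddings $e_s\colon Q_s\to\alpha$ such that each $e_s\res Q_n$ is eventually constant. Give distinct embeddings the distance $2^{-n}$, where $n$ is largest such that both are defined and agree on $Q_n$. This is an ultrametric for which $(e_s)$ is Cauchy.

Take a subsequence as in e), and let $2^{-n_k}$ be the distance between $e_{s_k}$ and $e_{s_{k+1}}$. After removing finitely many terms, all partial sums of $\sum_k2^{-n_k}$ are at most $1/8$. Otherwise, we could search for arbitrarily many disjoint blocks with sum above $1/8$. Put
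\[
q_0:=1/2,\qquad q_{k+1}:=q_k-2\cdot2^{-n_k}.
\]
Then $q_k\geq1/4$, and $q_k\in Q_{s_k}$ because $3\leq n_l\leq s_l$ for all $l$. Some $q\in Q_{n_k}$ lies strictly between $q_{k+1}$ and $q_k$. Hence
\[
e_{s_{k+1}}(q_{k+1})<e_{s_{k+1}}(q)=e_{s_k}(q)<e_{s_k}(q_k),
\]
which gives the descending sequence.
\end{proof}

When $\sTI$ fails, the quantifier over $\alpha$ in Theorem~\ref{thm:main} can be removed. This yields a dichotomy that needs neither cones nor extra induction.

\begin{corollary}[$\RCA$]\label{cor:dichotomy}
Let $D$ be a predilator.
\begin{enumerate}[label=\alph*)]
\item If $D$ is locally well-ordered and $\TI(T_D)$ holds, then $D$ is a dilator.
\item If $D$ is a dilator, then $\TI(T_D)$ or $\sTI$ holds.
\item If $D=D_{U,\Q}$ for a tree $U$, then the converse of b) holds as well.
\end{enumerate}
\end{corollary}

\begin{proof}
Part a) follows from Theorem~\ref{thm:main} and the projection $T_D[\alpha]\to T_D$.

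For b), let $S$ be bottomless in $T_D$ and closed under non-empty initial segments. If $\sTI$ fails, take a well-order $\alpha$ with a suborder $C$ that refutes Theorem~\ref{thm:slow}~b). The pairs $(t,a)\in T_D[\alpha]$ such that $t\in S$ and $a$ lies uniformly in $C$ form a bottomless class. So $D$ is not a dilator.

For c), note that $D$ is locally well-ordered. If $\TI(T_D)$ holds, apply a). If $\sTI$ holds, combine Theorems~\ref{thm:main} and~\ref{thm:slow} with the projection $T_D[\alpha]\to T_{D_\Q}[\alpha]$.
\end{proof}

\section{Scattered Orders}\label{sec:scattered}

From now on, we argue in ordinary mathematics about $\omega$-models. Following \cite{Zoo}, we write $\mathsf T\vDash_\omega\varphi$ if $\varphi$ holds \emph{on a cone}, i.e., in all $\omega$-models of $\mathsf T$ that contain the parameters of $\varphi$ and some fixed set $Y$. Let $\Dil(D)$ be the statement that $D$ is a dilator.

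A linear order is \emph{scattered} if $\Q$ does not embed into it. A function $f$ is \emph{$Y$-DNR} if $f(n)\neq\Phi^Y_n(n)$ whenever the latter is defined. The principle $\DNR$ says that such a function exists for every $Y$. It follows from $\WKL$ and also from $\RT$ (cf.~\cite{HJKLS}).

\begin{theorem}\label{thm:tri}
Every dilator $D$ falls under exactly one of the following cases:
\begin{enumerate}[label=\alph*)]
\item $T_D$ has no infinite path. Then $\Dil(D)$ holds in every $\omega$-model of $\RCA$ that contains $D$.
\item $T_D$ has an infinite path, and $D$ preserves scattered orders. Then we have $\RCA\vDash_\omega\Dil(D)\to\sTI$, but $\RCA\nvDash_\omega\Dil(D)\to\DNR$.
\item $D$ does not preserve scattered orders. Then $\RCA\vDash_\omega\Dil(D)\to\ACA$.
\end{enumerate}
\end{theorem}

We prepare the proof with a lemma and two propositions. An infinite path $P$ through $T_D$ determines a linear order $L_P=\bigcup_nL_{P\res n}$ on $\N$. An infinite path through $T_D[\alpha]$ is the same as such a $P$ together with an embedding $L_P\to\alpha$.

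\begin{lemma}\label{lem:scattered}
A dilator $D$ preserves scattered orders if and only if no $L_P$ is scattered.
\end{lemma}

\begin{proof}
If $L_P$ is scattered, so is $\beta^+$ for $\beta=L_P\times2$. For a binary word $w$, let $y_w\in D(\beta^+)$ be the completion of $(P\res|w|,b)$ with $b_i=(i,w_i)$. If neither of $w,w'$ extends the other, then $y_w$ and $y_{w'}$ are ordered as $w$ and $w'$ are lexicographically. The words in $\{00,11\}^*01$ form such an antichain of order type $\Q$. So $D(\beta^+)$ is not scattered.

Conversely, let $\alpha$ be scattered while $D(\alpha)$ is not. A sum of scattered orders along a scattered order is scattered, and each $K_t$ is a well-order. So if the elements of $D(\alpha)$ that begin with $(t,a)$ form a non-scattered order, then the same holds for some one-step extension of $(t,a)$. This yields a path through $T_D[\alpha]$ and thus an embedding of some $L_P$ into $\alpha$.
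\end{proof}

\begin{proposition}\label{prop:aca}
If some $L_P$ is scattered, then $\RCA\vDash_\omega\Dil(D)\to\ACA$.
\end{proposition}

\begin{proof}
By Hausdorff's theorem (cf.~\cite[Chapter~5]{Rosenstein}), the countable scattered orders are generated from the empty order and singletons by sums along $\Z$. Embeddings $h_k\colon L_k\to(1+\Z)^X$, for an ordinal $X$, yield the embedding $(k,l)\mapsto\langle(X,k)\rangle*h_k(l)$ of $\sum_{k\in\Z}L_k$ into $(1+\Z)^{X+1}$. Hence there are a countable well-order $X$ and an embedding $h\colon L_P\to(1+\Z)^X$.

Let $\mathcal M\vDash\RCA+\lnot\ACA$ be an $\omega$-model that contains $D$, $P$, $X$ and $h$. Over $\RCA$, already $\Sigma^0_1$-induction along all well-orders implies $\ACA$ (cf.~\cite[Corollary~3]{Hirst99}). So $\mathcal M$ contains an order $A$ that is a well-order in $\mathcal M$ and has a bottomless class there. Take $W\in\mathcal M$ that computes $A,D,P,X,h$ and the parameters of this class. Then $W'$ computes a descending sequence in $A$, and hence an embedding of $\Z$ into $B=A+\omega$. With $h$, we obtain a $W'$-computable embedding of $L_P$ into $\alpha=(1+B)^X$.

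Since $X$ is really well-founded, $\mathcal M$ satisfies $\TI(X)$. By Example~\ref{ex:power}, $\alpha$ is a well-order in $\mathcal M$. But the $W'$-computable path through $T_D[\alpha]$ is a bottomless class in $\mathcal M$. By Theorem~\ref{thm:main}, $\Dil(D)$ fails in $\mathcal M$.
\end{proof}

\begin{proposition}\label{prop:dnr}
Every set $Y$ lies in an $\omega$-model of $\RCA$ that contains no $Y$-DNR function and in which every non-scattered linear order has a descending sequence. Here scatteredness is evaluated in the real world.
\end{proposition}

\begin{proof}
Suppose that $Z$ computes no $Y$-DNR function, that $\alpha$ is $Z$-computable, and that $e\colon\Q\to\alpha$ is any embedding. We find a descending sequence $z$ in $\alpha$ such that $Z\oplus z$ computes no $Y$-DNR function. Starting with $Z=Y$ and iterating this step through all orders that arise then gives the model.

A condition $(\sigma,p,q)$ consists of rationals $p<q$ and a finite descending sequence $\sigma$ in $\alpha$ whose entries are at least $e(q)$. An extension may shrink the interval $(p,q)$ and append entries from $(e(p),e(q))$ to $\sigma$. Fix a condition and a rational $r\in(p,q)$. The extension $(\sigma*\langle e(r)\rangle,p,r)$ shows that $\sigma$ can always be lengthened.

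Given an index $i$ and an input $n$, search for a finite descending sequence $\tau$ in $(e(r),e(q))$ such that $\Phi_i^{Z\oplus(\sigma*\tau)}(n)$ converges. Let $f(n)$ be the first value found. As only two values of $e$ are involved, $f$ is partial $Z$-computable. If some $f(n)$ is undefined, the extension $(\sigma,r,q)$ ensures that $\Phi_i^{Z\oplus z}(n)$ diverges. Otherwise, $f(n)=\Phi_n^Y(n)$ holds for some $n$. With the corresponding $\tau$, the extension $(\sigma*\tau,p,r)$ ensures $\Phi_i^{Z\oplus z}(n)=\Phi_n^Y(n)$. We obtain $z$ by treating all $i$ in turn and lengthening $\sigma$ in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
By Lemma~\ref{lem:scattered}, the cases are exclusive and exhaustive. In an $\omega$-model, $\TI(R)$ holds for every $R$ that is really well-founded. Thus a) follows from Corollary~\ref{cor:dichotomy}~a). Case c) follows from Lemma~\ref{lem:scattered} and Proposition~\ref{prop:aca}.

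In case b), $\TI(T_D)$ fails in every $\omega$-model that contains $D$ and a path through $T_D$. So Corollary~\ref{cor:dichotomy}~b) gives the first claim. For the second, take any $Y$ that computes $D$, and let $\mathcal M$ be given by Proposition~\ref{prop:dnr}. Each well-order $\alpha$ of $\mathcal M$ is really scattered. By Lemma~\ref{lem:scattered}, $T_D[\alpha]$ has no infinite path, so $\TI(T_D[\alpha])$ holds in $\mathcal M$. By Theorem~\ref{thm:main}, $\mathcal M$ satisfies $\Dil(D)$, while $\DNR$ fails.
\end{proof}

\begin{corollary}
The principle $\Dil(D_\Q)$ lies strictly between $\RCA$ and $\ACA$, even on every cone of $\omega$-models.
\end{corollary}

\begin{proof}
The principle is equivalent to $\sTI$ and hence provable in $\ACA$. The only path of $D_\Q$ carries the order $\Q$, so case b) applies. Models in which $\sTI$ fails are given by \cite[Proposition~1.4]{Zoo}, or by Theorem~\ref{thm:ramsey} below.
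\end{proof}

\begin{remark}
The cones in Theorem~\ref{thm:tri} cannot be omitted. Let $U$ be a computable tree that has a path but no arithmetical one. Then $D_{U,\omega^*}$ falls under c). By Corollary~\ref{cor:dichotomy}~a), it is nevertheless a dilator in the model of computable sets.

Moreover, case b) does not describe a single strength. Write a true $\Pi^1_2$-sentence $\psi$ as ``each tree $U^X$ has a path'', where $\sigma\in U^X$ is computed from $X\res|\sigma|$. Let $L^X$ order the pairs $(\sigma,w)$ with $w\in2^{|\sigma|}$ as follows. Those with $\sigma\notin U^X$ come first, by code. The others follow in the Kleene--Brouwer order on sequences of pairs. Enumerate the pairs so that the $n$-th has length at most $n$. As for $D_{U,L}$, we obtain a predilator $D$ with inner nodes $2^{<\N}$ and $L_{X\res n}=L^X\res n$. Each $L^X$ contains a copy of $\Q$, so $D$ is a dilator that falls under b). In an $\omega$-model of $\ACA$, Theorem~\ref{thm:main} shows that $\Dil(D)$ holds precisely if no $L^X$ embeds into a well-order, i.e., precisely if $\psi$ holds. So case b) realizes every true $\Pi^1_2$-sentence over such models.
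\end{remark}

\section{Ramsey's Theorem for Pairs}\label{sec:ramsey}

The principles in case b) of Theorem~\ref{thm:tri} imply neither $\WKL$ nor $\RT$. We now show that they do not follow from these either.

\begin{theorem}\label{thm:ramsey}
Every set $Y$ lies in an $\omega$-model of $\WKL+\RT$ in which $\sTI$ fails.
\end{theorem}

Fix $Y$ and an ill-founded $Y$-computable linear order $\Lambda_0$ without descending sequences that are arithmetical in $Y$ (cf.~\cite{Harrison}). Let $\Lambda_{n+1}$ consist of the finite multisets over $(\Lambda_n+1)\times(\Lambda_n+1)$, written as weakly descending sequences and compared lexicographically. A multiset decreases when one element is replaced by finitely many smaller ones. There are computable embeddings $\Lambda_n\to\Lambda_{n+1}$ and $2^{\Lambda_0}\to\Lambda_1$.

Call a set \emph{good} if it computes $Y$ but no descending sequence in any $\Lambda_n$. The sets arithmetical in $Y$ form a model of $\ACA$, in which all $\Lambda_n$ are well-orders. So $Y$ is good.

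Part a) of the next lemma is the argument of \cite[Theorem~3.1]{FU}. Part c) uses the forcing of Dzhafarov and Jockusch \cite{DJ}. Its counting argument is related to the preservation of the well-foundedness of $\varepsilon_0$ in non-standard models, due to Le Hou\'erou, Patey, and Yokoyama \cite{LPY}.

\begin{lemma}\label{lem:good}
Let $Z$ be good.
\begin{enumerate}[label=\alph*)]
\item Every non-empty $\Pi^0_1(Z)$-class in Cantor space has a member $G$ such that $Z\oplus G$ is good.
\item For infinite $Z$-computable sets $X_0\supseteq X_1\supseteq\dots$, not necessarily given uniformly, there is an infinite $G$ that is almost contained in each $X_k$ and such that $Z\oplus G$ is good.
\item For any partition $\N=A_0\cup A_1$, some $A_i$ has an infinite subset $G$ such that $Z\oplus G$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By the hyperimmune-free basis theorem \cite{JS}, choose $G$ such that each $Z\oplus G$-computable function $f$ is bounded by a $Z$-computable function $g$. Suppose that such an $f$ descends in $\Lambda_n$. Put $h(0)=f(0)$, and let $h(k+1)$ be the $\Lambda_n$-greatest element below $h(k)$ with code at most $g(k+1)$. Induction shows that $h(k)$ is defined and at least $f(k)$ in $\Lambda_n$. So $Z$ computes a descending sequence, a contradiction.

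For the other parts, a \emph{test} is a $Z$-computable map $v$ from finite sets to some $\Lambda_n+1$ such that $v(F')\leq v(F)$ whenever $F'$ end-extends $F$. There are countably many tests. An infinite set \emph{passes} $v$ if $v$ is eventually constant on its initial segments. If $Z\oplus G$ computes a descending sequence in $\Lambda_n$, then $G$ fails some test into $\Lambda_n+1$. To see this, run the computation with oracle $Z\oplus F$ for $\max F$ steps. Let $v(F)$ be the last term of the longest descending initial part of the output, or the top element if there is none.

b) We build $G$ by end-extensions. At step $k$, we have a finite set and consider the $k$-th test $v$. Some end-extension $F$ by elements of $X_k$ is such that no further end-extension by elements of $X_k$ lowers $v$. Otherwise, repeated search would give a $Z$-computable descending sequence. Pass to $F$ and add one more element of $X_k$. The resulting set $G$ passes all tests.

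c) Suppose that the claim fails. A condition $(F_0,F_1,X)$ consists of finite sets $F_i\subseteq A_i$ and an infinite set $X$ above them such that $Z\oplus X$ is good. An extension may end-extend each $F_i$ by elements of $X$ and shrink $X$. By our assumption, $X$ meets both $A_i$ infinitely often. So we can make both resulting sets $G_0,G_1$ infinite.

Given a condition and tests $v_0,v_1$ into the same $\Lambda_n+1$, we find an extension which ensures that $G_i$ passes $v_i$ for some $i$. This suffices: if neither $Z\oplus G_0$ nor $Z\oplus G_1$ were good, both would compute descending sequences in a common $\Lambda_n$.

Consider pairs $E=(E_0,E_1)$ in which $E_i$ end-extends $F_i$ by elements of $X$. Call $E$ \emph{valid} if $E_i\subseteq A_i$ for both $i$. Let $\mathcal C_E$ be the $\Pi^0_1(Z\oplus X)$-class of partitions $X=B_0\cup B_1$ such that, for both $i$, no end-extension of $E_i$ by elements of $B_i$ lowers $v_i$.

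Suppose that $\mathcal C_E$ is non-empty for some valid $E$. By a), it has a member for which $Z\oplus X\oplus B_0$ is good. Some $B_i$ is infinite. Then $E_0$, $E_1$ and a tail of $B_i$ form the desired extension.

It remains to refute the assumption that $\mathcal C_E$ is empty for all valid $E$. Whenever $\mathcal C_E$ is empty, compactness gives an $N$ such that every partition of $X\cap[0,N]$ already violates the defining condition. Such an $N$ can be found by a $Z\oplus X$-computable search. The \emph{successors} of $E$ are then the finitely many pairs that arise by end-extending one $E_i$ within $X\cap[0,N]$ so that $v_i$ is lowered. If $E$ is valid, so is one of its successors, as the partition $B_i=X\cap A_i$ shows.

Start with the list that contains only $(F_0,F_1)$. At each step, search for a listed $E$ with empty $\mathcal C_E$ and replace it by its successors. The list always contains a valid pair, so the search always succeeds. The multisets of values $(v_0(E_0),v_1(E_1))$ of these lists form a $Z\oplus X$-computable descending sequence in $\Lambda_{n+1}$. This contradicts the goodness of $Z\oplus X$.
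\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $f$ be a descending sequence in $\Lambda_0$. Let $X_k$ consist of the positive numbers in which the $i$-th prime has exponent $f(i)$ for all $i\leq k$. Lemma~\ref{lem:good}~b) gives a good set $Z_0=Y\oplus G$ such that $f(i)$ is the limit of the $i$-th exponents along $G$. So the range of $f$ is a bottomless class with parameter $Z_0$.

Next, let $Z$ be good and let $c$ be a $Z$-computable $2$-colouring of pairs. We use the decomposition of Cholak, Jockusch, and Slaman \cite{CJS}. Choose infinite $Z$-computable sets $X_0\supseteq X_1\supseteq\dots$ such that $c(k,\cdot)$ is constant on $X_k$. Part b) gives an infinite $C$ such that $Z\oplus C$ is good and each $c(k,\cdot)$ has a limit along $C$. Apply c) to $Z\oplus C$ and the partition of the enumeration of $C$ by these limits. We get an infinite $H\subseteq C$ on which the limit is constant and such that $Z\oplus C\oplus H$ is good. This set computes an infinite homogeneous subset of $H$.

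Starting with $Z_0$, we iterate this step and part a) through all colourings and infinite binary trees that arise. This yields an $\omega$-model of $\WKL+\RT$ in which every set is computable from a good set. There, $2^{\Lambda_0}$ is a well-order, while $\TI(\Lambda_0)$ fails.
\end{proof}

\begin{corollary}
For any dilator $D$, either $\Dil(D)$ holds in all $\omega$-models of $\RCA$ that contain $D$, or we have $\WKL+\RT\nvDash_\omega\Dil(D)$.
\end{corollary}

\begin{proof}
If $T_D$ has no infinite path, apply Theorem~\ref{thm:tri}~a). Otherwise, $\Dil(D)$ implies $\sTI$ on a cone by Corollary~\ref{cor:dichotomy}~b), and Theorem~\ref{thm:ramsey} applies.
\end{proof}

This extends \cite[Corollary~1.6]{Zoo} from $\WKL$ to $\WKL+\RT$. Together with Theorem~\ref{thm:tri}, it gives the following picture on cones of $\omega$-models. The principle of a dilator is trivial, or it implies $\ACA$, or it is incomparable with every statement between $\DNR$ and $\WKL+\RT$. The last case does occur, and $\sTI$ is its weakest instance.

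\end{document}
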